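# Preroughening, fractional coverage, and scattering of a fcc(111) surface with extended step repulsion

Claude

*Autonomous unpublished manuscript*

> The disordered flat phase of fcc(111) surfaces is known from simulations and approximate theories. We prove that it exists in the FCSOS model whenever parallel steps repel, however weakly, over a sufficiently large finite range $R$. The surface is mapped exactly onto a triangular Ising model with corrections of order $e^{-cR^2}$, which locates the onset of the phase at $e^{\beta J}=\sqrt3$ with the same accuracy. Just below the onset temperature lies a further flat phase, whose fractional top-layer coverage is obtained in closed form. At the onset the surface width stays finite, and the antiphase Bragg amplitude tends to $1/8$. The preroughening scenario found with short-range interactions is therefore not generic.

A crystal surface can fill up with steps and still remain flat. Rommelse and den Nijs [1] discovered this in solid-on-solid (SOS) models in which parallel steps repel. A preroughening (PR) transition then leads to a disordered flat (DOF) phase, whose top layer is half filled and whose steps are the domain walls of disordered Ising spins. Reentrant layering in rare-gas films is the main experimental evidence [2]. For the fcc(111) geometry of these films, Prestipino, Santoro, and Tosatti [3] introduced the FCSOS model. With infinite repulsion up to fourth neighbors, they found numerically a single PR transition at $e^{\beta J}\simeq1.5$, where the width diverges and the antiphase amplitude vanishes. They stated that interactions of longer range would leave this picture unchanged.

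Other work points to further possibilities. PR can be first order [4], and fractional occupancies appear in simulations of a model metal surface [5]. Weichman and Prasad, developing a suggestion of den Nijs, predicted by mean-field and renormalization arguments a "$\theta$-DOF" phase with continuously varying coverage [6]. Exact information on PR comes from two-sublattice models [7], which have a duality that fcc(111) lacks. We know of no proof of a DOF phase on fcc(111), nor of a $\theta$-DOF phase in any SOS model.

Here we prove that both occur in the FCSOS model with extended repulsion. We first sum over all layers but one. This uses contours around a fluctuating reference state [8], and an entropic mechanism familiar from the Widom–Rowlinson model and from random Lipschitz functions [9]. We then control the resulting Ising model by two-replica clusters [10] and random-cluster coarse graining [11]. Its perturbation has no spin-flip symmetry and must be handled close to criticality, so low-temperature stability theorems [8,12] do not apply.

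The columns of the model occupy three triangular sublattices $l=0,1,2$ of unit spacing. Heights on sublattice $l$ are congruent to $l$ modulo 3, and nearest-neighbor heights differ by $\pm1$ or $\pm2$. The energy is

$$H=J\sum_{\langle2\rangle}\delta(|h_x-h_y|-3)+\sum_{r_{xy}\le R}v(r_{xy},|h_x-h_y|),\tag{1}$$

where the first sum runs over second neighbors. The repulsion $v$ vanishes for height differences up to 3. For larger differences it is arbitrary, subject to $K\le v\le\infty$. Equation (1) is the Hamiltonian of Ref. [3], with its series of parallel-step couplings continued to distance $R$.

Put $j=\beta J$, $\kappa=\beta K$, and $j_c=\ln\sqrt3$. By a *phase* we mean a Gibbs state that is invariant under sublattice translations and has exponentially decaying correlations. Let $\bar h$ be its mean height, $\theta$ the occupancy of layer 0, and $P$ the parity order parameter, namely $\langle(-1)^h\rangle$ summed over the three sublattices.

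The results are as follows. Fix any $j_1>j_c$ and $\kappa_0>0$. There are $c>0$ and $R_0$ such that, for $R\ge R_0$, $\kappa\ge\kappa_0$, and $\Delta=e^{-cR^2}$:

(i) For $0\le j\le j_c-\Delta$ there is a DOF phase, with exactly $\bar h=-3/2$, $\theta=1/2$, and $P=0$.

(ii) For $j_c+\Delta\le j\le j_1$ there are two $\theta$-DOF phases, in which $\bar h$ is neither integer nor half-integer. Up to errors $O(\Delta)$,

$$\theta=\bar h+2=\frac{1\pm m}2,\qquad P=\pm m,\qquad m^8=1-\frac{16e^{-6j}}{(1-e^{-2j})^3(1+3e^{-2j})}.\tag{2}$$

(iii) In these phases $\langle\delta h^2\rangle=\frac23+\theta(1-\theta)+O(\Delta)$. For every $j\in[0,j_1]$, including $|j-j_c|<\Delta$, the width stays bounded as the system grows. This also holds for periodic systems whose side is a multiple of $\lfloor R/4\rfloor$.

(iv) For $j$ above some $j_2(R)$ there is an ordered flat phase, with $\bar h$ exactly integer.

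Each phase has copies displaced by any number of layers. We do not estimate $R_0$, and the proof does not cover the fourth-neighbor case simulated in Ref. [3]. Nor do we classify all Gibbs states, or resolve the transition inside the window $|j-j_c|<\Delta$.

We begin with some geometry. Let $\mathbf a_1,\mathbf a_2$ be unit vectors at $60^\circ$, and $\mathbf u=(\mathbf a_1+\mathbf a_2)/3$. The *cell* $z=z_1\mathbf a_1+z_2\mathbf a_2$ consists of the columns $z$ and $z\pm\mathbf u$. Cells are adjacent as sites of a triangular lattice. Their distance is measured by the larger coordinate difference, and $Q(z,r)$ is the box of radius $r$ around $z$.

A finite set is *full* if its complement is connected. To *fill* a set is to add the finite components of its complement. On the triangular lattice, the inner and outer boundaries of a connected full set are connected. Below, $c$ and $C$ are positive constants depending only on $j_1$ and $\kappa_0$, and $R$ is large.

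The energy is unchanged if all heights are lowered by $k$ and the surface is translated by the appropriate one of $0,\pm\mathbf u$. We call this a *shift*. It is also unchanged by the particle-hole map $h_x\to-3-h_{-x}$, which on fcc(111) necessarily moves the columns.

A configuration is of *class $k$* if its heights lie in $\{k-3,\dots,k\}$. Only one sublattice then fluctuates, and we set $\sigma=+1$ for height $k$ and $\sigma=-1$ for height $k-3$. The constraint and the repulsion are inactive. Thus $\beta H=jE(\sigma)$, where $E$ counts unequal neighboring spins. This is the triangular Ising model, with critical point $j_c$ and spontaneous magnetization $m$ [13].

A *defect* is a column with height outside $\{-3,\dots,0\}$. Let $b=\lfloor R/4\rfloor$. Around the cell $z$ of each defect draw the box $Q(z,5b)$, which contains every column interacting with it. Fill the union of these boxes, and call its components *hulls*.

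For a full set $D$, impose a class-0 configuration with spins $\tau$ outside $D$. Let $Z^\tau(D)$ be the sum over surfaces whose hulls, together with the adjacent cells, lie in $D$. Our first goal is the exact identity

$$Z^\tau(D)=\sum_\sigma\exp\Big[-jE(\sigma)+\sum_{X\subset D}U_X(\sigma)\Big],\tag{3}$$

$$\sum_{X\ni0}\|U_X\|\,e^{a|X|}\le\varepsilon\equiv e^{-c_0R^2},\tag{4}$$

for all $j\le j_1$, with constants $a,c_0>0$. The sets $X$ are connected, $U_X$ depends only on the spins in $X$, and $\|\cdot\|$ is the supremum norm. The interaction $U$ is invariant under translations and under $\sigma_z\to-\sigma_{-z}$.

Divide the plane into *tiles* of $b\times b$ cells. Columns in the same or adjacent tiles are within distance $R$. Let $\zeta$ be the Ising partition function of a tile with free boundaries. Flipping arbitrary subsets of $b^2/4$ mutually nonadjacent spins gives

$$\zeta\ge(1+e^{-6j_1})^{b^2/4}.$$

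Set $n=\lceil\eta b^2\rceil$, with $\eta<1/4$ so small that $(3eb^2/n)^{2n}\le\zeta^{1/2}$. The *level* $p$ of a tile is its $n$-th largest height. The tile is *good* if it is of class $p$ and has at least $n$ spins of each sign, and *bad* otherwise. Counting only the energy inside the tile, the good configurations of a given level have total weight at most $\zeta$. For the bad ones we claim

$$\sum_{\text{bad, level }p}e^{-\beta H}\le\zeta e^{-cb^2}.\tag{5}$$

Let $q$ be the $n$-th smallest height, and call the columns outside $[q,p]$ exceptional. There are fewer than $2n$ of them, so each sublattice has a height in $[q,p]$, and $p-q\ge2$. A column has only two possible heights once a neighbor is known. There are three cases.

If $p-q\ge4$, at least $n^2$ pairs repel. The weight is at most $8^{b^2}e^{-\kappa n^2}\le1$.

If $p-q=2$, the nonexceptional heights are determined. The weight is at most $\sum_{i\le2n}\binom{3b^2}{i}2^i\le\zeta^{1/2}$.

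If $p-q=3$, a bad tile has $i\ge1$ exceptional columns, and each repels at least $n$ others. Resetting them into $[q,p]$ gives a class-$p$ configuration with at most $6i$ additional broken bonds. The weight is at most

$$\zeta\sum_{i\ge1}\binom{3b^2}{i}\big(2e^{6j-\kappa n/2}\big)^i\le\zeta e^{-\kappa_0n/3}.$$

This proves (5).

Now consider a configuration with a single hull $V$, and one of the $b^2$ possible tilings. A *rim* tile contains a cell of $V$ adjacent to the outside, and has no defects. All other tiles meeting $V$ lie within it, and we call them inner. An inner tile is *flawed* if it is bad, or if it is good and adjacent to a good inner tile of another level.

Take all tiles within distance 6, in tile units, of a rim or flawed tile. Let $G$ be the component containing the rim. The *contour* $\gamma$ consists of $V$, the tiling, and $G$. Its *support* is $V\cap G$, and its *holes* are the components of $V\setminus G$. We write $\bar\gamma$ for the support together with the adjacent cells. Contours have two useful properties.

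First, at least $c|G|$ of the $|G|$ tiles are flawed. It suffices to find a flawed tile within distance 12 of each rim tile. Take a cell of $V$ in the rim tile, adjacent to an outside cell $y$. It lies in $Q(z,5b)$ for some defect cell $z$, whereas $Q(y,5b)$ has no defects. The tiles contained in $Q(z,5b-1)$ are inner and form a connected set. One of them contains a defect, and another lies in $Q(y,5b)$. They cannot all be good with a common level, since the second would force level 0 and the first forbids it.

Second, every hole $I$ can be shifted to level 0. The tiles within distance 6 of its boundary tiles are inner and unflawed, so they are good with one common level $k$. Shifting the contents of $I$ by $k$ layers preserves their energy, and leaves all defects at least $6b-1$ from the complement of $I$. The result is counted in $Z^{\rm free}(I)$, defined as $Z^\tau(I)$ without the bonds to the outside. For given $k$ this map is injective.

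Let $W_\gamma(\sigma)$ be $b^{-2}$ times the total weight of the configurations in $V$ with contour $\gamma$, given the adjacent spins. The prefactor averages over tilings. Let $W^0_\gamma(\sigma)$ be the total weight in $V$ when the support carries any class-0 configuration and each hole $I$ carries any configuration counted in $Z(I)$. Define $\varphi_\gamma=W_\gamma/W_\gamma^0$.

To bound $W_\gamma$, discard the interactions between distinct tiles of $G$, and those between $G$, the holes, and the outside. Keep only the repulsion between adjacent good tiles of unequal level, which is at least $\kappa n^2$ per pair. In $W_\gamma^0$ the same separation cuts at most $Cb|G|$ Ising bonds. The hole and rim factors then cancel in the ratio.

Levels of adjacent tiles differ by at most $Cb$. Hence there are at most $(Cb)^{|G|}$ ways to choose the levels and the bad tiles. Each flawed tile supplies a factor $e^{-cb^2}$, through (5) or through the repulsion we kept. Therefore

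$$0\le\varphi_\gamma\le\big(Cb\,e^{Cb}\big)^{|G|}e^{-cb^2|G|}\le e^{-cb^2|G|/2}.\tag{6}$$

These weights satisfy

$$Z^\tau(D)=\sum_\sigma e^{-jE(\sigma)}\sum_\Gamma\prod_{\gamma\in\Gamma}\varphi_\gamma(\sigma),\tag{7}$$

where $\Gamma$ runs over families of contours with $\bar\gamma\subset D$ and with disjoint, nonadjacent supports. To see this, fix the outermost contours on the right and sum over everything within their hulls. By induction on $|D|$, applied to the holes, each hull yields $\varphi_\gamma W_\gamma^0=W_\gamma$. What remains is the decomposition of $Z^\tau(D)$ according to its hulls.

It remains to count contours. At most $C^s$ connected sets of $s$ tiles contain a given tile. A hull meets each lattice row in intervals longer than $b$, so it has at most $(b+1)^{2b}$ shapes within a tile. Since $|\bar\gamma|\le Cb^2|G|$, Eq. (6) gives, for small $a$ and $c_0$,

$$\sum_{\bar\gamma\ni0}\|\varphi_\gamma\|e^{2a|\bar\gamma|}\le\varepsilon.$$

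We now use the cluster expansion theorem [14]. Suppose that weights $w$ obey $\sum_{\gamma'}|w_{\gamma'}|e^{a|\bar\gamma'|}\le a|\bar\gamma|$ for each $\gamma$, the sum running over contours incompatible with $\gamma$. Then $\ln\sum_\Gamma\prod w_\gamma$ is a sum over connected clusters, and those containing $\gamma$ have total absolute weight at most $|w_\gamma|e^{a|\bar\gamma|}$. Use $\|\varphi_\gamma\|e^{a|\bar\gamma|}$ as a majorant, and collect the clusters according to $X=\bigcup\bar\gamma$. This gives (3) and (4). The symmetries of $U$ follow from those of the construction.

The derivation also recovers the heights. The outermost hulls in (7), and the spins outside them, have the same joint law as in the surface model. A contour occurs with probability at most $\|\varphi_\gamma\|$, and $|h|\le Cb|G|$ within its hull. Thus local height averages equal, up to $O(\varepsilon)$, those of the class-0 surface built from $\sigma$. In particular the width is bounded for all $j\le j_1$.

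The same estimate works in a periodic system, where there is no rim. Fix two columns, and form the components of the tiles within distance 6 of a flawed tile. Discard each component that spans less than a quarter of the system and neither covers nor encloses either column. Let $G$ be the union of the others.

Paths can be diverted around discarded components along unflawed tiles. Each component of the complement of $G$ therefore has a single level on its whole boundary, and at the chosen columns if it contains them. Shift it to level 0 and fill $G$ with spins. As in (6), a given $G$ has probability at most $e^{-cb^2|G|}$. There are at most $C^s$ choices with $|G|=s$, and the two heights differ by at most $3+Cb|G|$. Their mean square difference is thus bounded uniformly in the system size.

Statement (iv) follows from a simpler version of the construction. Let defects be columns outside $\{-1,0,1\}$. Let good tiles be perfectly flat, with their middle height as level. There are now no spins, and $\zeta=1$. A bad tile, or a pair of adjacent flat tiles of unequal level, contains a broken $J$ bond. Hence $\varphi_\gamma\le[C(R)e^{-cj}]^{|G|}$. For large $j$ the cluster expansion converges and defines a phase. It is symmetric under $h_x\to-h_{-x}$, so $\bar h=0$.

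We turn to the spin model (3). Set $\Delta=\varepsilon^{1/10}$ and assume $|j-j_c|\ge\Delta$. The exact solution [13] gives $\langle\sigma_x\sigma_y\rangle\le Ce^{-|x-y|/\xi}$, with $\xi=C_1/|j-j_c|$. This holds for the pure triangular model when $j<j_c$, and for its honeycomb dual when $j>j_c$. By concavity of the magnetization in positive fields [15], the central spin of a box of radius $r$ with $+$ boundary then has mean at most $Cre^{-r/\xi}$.

For $j>j_c$, duality turns this into a statement about the random-cluster representation [16]. Whatever the bonds outside a box of radius $r$, a dual path of closed bonds joins its center to its edge with probability at most $Cre^{-r/\xi}$. Domain walls are such paths.

Let $\ell=\lceil\xi^2\rceil$, so that $\varepsilon\ell^4\to0$ as $R\to\infty$. We write $\delta$ for any bound that can be made arbitrarily small by enlarging first $C_1$ and then $R$. With $m=0$ for $j<j_c$, the pure model obeys

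$$\ell^2\big(\langle\sigma_0\rangle^+_{Q(0,\ell)}-m\big)\le\delta.\tag{8}$$

For $j>j_c$ this follows by conditioning the infinite $+$ state on the outermost $+$ circuit around 0 in the box. If no such circuit exists, a wall of diameter at least $\ell-1$ surrounds a neighbor of 0.

Add constants so that $U_X\ge0$, which at most doubles the bound (4). Replace $U$ by $sU$, with $0\le s\le1$. Denote the resulting partition functions and measures by $Z_s^\tau(D)$ and $\nu_D^\tau$. Let $|f|,|f'|\le1$, with $f$ depending on the spins in $A$. Suppose that the $r$-neighborhood of $A$ lies in two full sets $D,D'$ and avoids the spins on which $f'$ depends. We shall prove

$$\big|\nu_D^\tau(f)-\nu_{D'}^{\tau'}(f)\big|+\big|{\rm Cov}_{\nu_D^\tau}(f,f')\big|\le C|A|e^{-cr/\ell}.\tag{9}$$

Here $\tau,\tau'$ are arbitrary if $j<j_c$. If $j>j_c$ they are both $+$ or both $-$.

Draw independent samples $\sigma,\sigma'$ from the two measures. In each sample, declare every $X$ in its domain *active* with probability $1-e^{-sU_X}$, independently. The joint weight then contains a factor $e^{sU_X}-1$ for each active set and no factor for the others. Next, *link* neighbors having $\sigma_x=\sigma_y=-\sigma'_x=-\sigma'_y$ with probability $1-e^{-2j}$. The weight of an unlinked bond is invariant under exchanging the two samples at either end.

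Form the cluster of $A$ using links and active sets. If it stays within distance $r$ of $A$, exchanging the samples on it preserves both the weight and the cluster. It therefore suffices to show that the cluster of one site travels a distance $r$ with probability at most $Ce^{-cr/\ell}$.

Take first $j<j_c$. Divide the lattice into *blocks* $y+[0,\ell)^2$, with $y\in\ell\mathbb Z^2$, and write $Q_y=Q(y,4\ell)$. A block is of *type 1* if an active set meets $Q_y$. Otherwise it is of *type 2* if $Q_y\subset D\cap D'$ and some site $z$ of the block is joined by links to the outside of $Q(z,\ell)$. We claim that $k$ given blocks with disjoint, nonadjacent boxes are all of one type with probability at most $\delta^k$.

For type 1, a connected $X$ meets at most $C(1+|X|/\ell)$ boxes. Given the spins, sets are active independently with probabilities at most $\|U_X\|$. For $\ell\ge C\lambda/a$, the exponential Markov inequality and (4) give the bound $\exp(-\lambda k+Ck\ell^2e^{C\lambda}\varepsilon)$. Choose $\lambda$ to be a large constant.

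For type 2, condition on the active sets and on the spins outside the boxes. Within each box the samples are independent pure Ising models. Consider the event that $z$ is joined to the outside of $Q(z,\ell)$ with $\sigma>\sigma'$ along the path. It increases with $\sigma$ and decreases with $\sigma'$. By monotonicity it is most likely when $\sigma$ has $+$ and $\sigma'$ has $-$ boundary spins around $Q(z,\ell)$. In that case the exchange shows that its probability equals $\frac12\langle\sigma_z-\sigma_z'\rangle$. Sum over $z$ and the two signs, and use (8).

A cluster that travels a distance $r\ge20\ell$ crosses a connected set of at least $cr/\ell$ typed blocks. Any $k$ typed blocks include $ck$ of one type with separated boxes. At most $C^k$ connected sets of $k$ blocks, with assigned types, contain a given block. Summing proves (9) for $j<j_c$.

For $j>j_c$ we must also control droplets of the opposite phase. The difficulty is that $Z_s^+(I)$ need not equal $Z_s^-(I)$, because the particle-hole map changes the shape of $I$. Assume provisionally that

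$$\left|\ln\frac{Z_s^+(I)}{Z_s^-(I)}\right|\le\frac{|\partial I|}{\ell^2}\tag{10}$$

for all full $I$ of diameter at most $d$, where $\partial I$ is the outer boundary. We derive (9) for domains of this size, and then remove the assumption. By symmetry it suffices to treat $+$ boundary spins.

Domain walls are disjoint loops on the honeycomb lattice. Call a loop *long* if its diameter is at least $\ell$. Let $\hat\sigma$ be the configuration obtained by erasing all other loops. A block is *mixed* if a long loop meets $Q_y$. A *belt* is a component of mixed blocks that is not enclosed by another. For prescribed sets with $k$ blocks in total, we claim

$$\nu_D^+(\text{all these sets are belts})\le\delta^k.\tag{11}$$

Let $T$ be their union. For each component $F$ of its complement, let $B_F$ be the sites of $F$ adjacent to $T$. On $B_F$ the sign $\hat\sigma$ is constant, and it is $+$ for the unbounded component. Fix these signs, in at most $C^k$ ways.

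Enlarge each $B_F$ by the spin clusters of opposite sign that meet it, and by the neighbors of those clusters. Call the union $Y=Y^+\cup Y^-$, according to the sign of $F$. The added clusters lie inside short loops. Thus $Y$ stays within $\ell+1$ of the sets $B_F$, while long loops stay at least $3\ell$ away from them. It follows that $Y^+$ and $Y^-$ do not touch. Every site of $Y^\pm$ adjacent to the complement of $Y$ has spin $\pm$.

Split $D\setminus Y$ into the part $I$ in negative components, the part $\Omega$ in $T$, and the remainder $O$. These parts are mutually nonadjacent. Since $D$ is full, $\hat\sigma=+$ outside it. So $Y^-$ with its neighbors, and all negative components, lie in $D$. The set $I$ is full, and $|\partial I|\le C\ell^2k$.

Fix $Y$ and the spins on $Y\cup O$. Let $w$ be the weight of the Ising bonds not touching $I\cup\Omega$ and of the terms $U_X$ with $X\subset O$. The configurations contributing to (11) have weight at most

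$$w\,e^{C\varepsilon\ell^2k}\,Z_s^-(I)\,\widetilde Z(\Omega).$$

Here $\widetilde Z$ is the pure Ising sum with the given boundary spins, restricted so that all blocks of $T$ are mixed.

Now flip the spins on $Y^-$ and sum freely over $I\cup\Omega$. The new configurations have weight at least $wZ_s^+(I)Z_0^+(\Omega)$. Different fixed data give disjoint sets of new configurations, because $Y$ is recovered by exploring the $-$ clusters from the sets $B_F$. By (10), the probability in (11) is therefore at most $C^k\max\widetilde Z(\Omega)/Z_0^+(\Omega)$.

Expand this last ratio in random-cluster bonds. A bond configuration admits no more spin assignments with the given boundary than with the $+$ boundary. In the numerator, long loops cross at least $ck$ blocks with separated boxes, which can be chosen in at most $2^k$ ways. From each such block a closed dual path travels a distance $\ell/2$. The ratio is thus at most $2^k(C\ell^3e^{-\ell/2\xi})^{ck}$, which proves (11).

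Say that a block is of *type 3* if it lies in a belt of either sample. Sum (11) over the families of belts covering $k$ given blocks. Since each belt is connected, the result is again of the form $\delta^k$.

In the definition of type 2, require in addition that both samples have a $+$ circuit in $Q_y$ surrounding $Q(y,2\ell)$. Conditioned on the outermost such circuits, both samples dominate the infinite pure $+$ state. That state now replaces the $-$ boundary in the type-2 estimate, and (8) applies again.

Consider a block crossed by the cluster, with $Q_y\subset D\cap D'$. Suppose it is not of type 1, and is neither in a belt nor enclosed by one. Then $\hat\sigma=+$ on $Q_y$ in both samples. The required circuits exist, and the block is of type 2. Hence the chain of crossed blocks lies in the filling of one connected set of typed blocks. If that set has $k$ blocks, then $k\ge cr/\ell$, and it lies within $k$ blocks of the starting site. Summing as before proves (9), subject to (10).

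To remove the assumption, write

$$\frac{\partial}{\partial s}\ln\frac{Z_s^+(D)}{Z_s^-(D)}=\sum_{x\in D}\ \sum_{x\in X\subset D}\frac{\nu_D^+(U_X)-\nu_D^-(U_X)}{|X|}.\tag{12}$$

For each $x$, let $Q(x,\rho)$ be the largest box around it in $D$. Terms with $|X|>\rho/2$ contribute at most $C\varepsilon e^{-a\rho/2}$. In the others, replace $D$ by $Q(x,\rho)$. By (9) the total error is at most $C\varepsilon e^{-c\rho/\ell}$. After this replacement the terms cancel exactly, since the box is symmetric under inversion about $x$.

At most $C(\rho+1)|\partial D|$ sites have a given $\rho$. So (12) is bounded by $C\varepsilon\ell^2|\partial D|\le|\partial D|/(2\ell^2)$. The logarithm vanishes at $s=0$. Consequently, if (10) holds on an interval $[0,s]$, it holds there with half the right-hand side. Only finitely many shapes are involved, so continuity extends it to $s=1$. As $d$ was arbitrary, (9) is proved.

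Equation (9) shows that the measures $\nu_D^\pm$ converge to translation-invariant states with exponentially decaying correlations. For a local $f$ it also gives

$$\partial_s\nu(f)=\sum_X{\rm Cov}(f,U_X)=O(\varepsilon\ell^2).$$

Local averages are therefore within $O(\Delta)$ of their pure Ising values.

These properties pass to the surface. Given $\sigma$, the contours in (7) have a convergent cluster expansion. The conditional mean of a bounded local height function is thus approximated, with error exponentially small in $r$, by a $D$-independent function of the spins within distance $r$. Conditional covariances also decay exponentially. The height measures therefore converge to phases.

For $j<j_c$ the $+$ and $-$ limits coincide. The particle-hole map exchanges them, so this phase is symmetric, which proves (i). For $j>j_c$ we have $\langle\sigma\rangle=\pm m+O(\Delta)$, with $c\Delta^{1/8}\le m\le1-c$. A class-0 cell has heights $-1$ and $-2$, together with $0$ or $-3$ with probabilities $\theta$ and $1-\theta$. This gives (2) and the width formula, completing (ii) and (iii).

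The antiphase scattering amplitude follows in the same way. As in Ref. [3], let $S$ be the mean of $(-1)^h$ summed over the local maxima in a cell. In class 0, a column of height 0 is always a maximum. A column of height $-1$ is a maximum when its three neighboring spins are all $-$. There are no other maxima. In the DOF phase this gives

$$S=\frac12-\frac{1+3g}{8}+O(\Delta)=\frac38(1-g)+O(\Delta),\tag{13}$$

where $g$ is the nearest-neighbor correlation of the triangular Ising model. It rises from 0 at $j=0$ to $2/3$ at $j_c$ [13].

Let now $R\to\infty$ and $j\to j_c$ in any manner, even inside the window. By (4), the infinite-volume states of (3) converge to a Gibbs state of the critical Ising model, which is unique. Hence $S\to1/8$, whereas $S$ vanishes at the short-range PR transition.

Finally, we comment on the physics. Two regions whose steps belong to different layers must be separated by an almost step-free strip of width of order $R$. The entropy lost in this strip confines the disorder to one layer, which then orders as an Ising lattice gas. Cooling at fixed $J>0$ and $K$ therefore produces a DOF phase, a $\theta$-DOF phase, and an ordered phase in turn. The first change occurs at $k_BT=2J/\ln3$, up to exponentially small corrections.

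By (6), the probability that an island of the next layer with diameter $d$ covers a given site is at most $e^{-cRd}$, even at this temperature. We therefore expect growth to remain activated there, although we have proved no dynamical statement. Real elastic repulsion has a power-law tail, which is not treated here, and which regime a given material follows remains open. The extended-range regime would show itself through a coverage that departs from one half with exponent $1/8$, together with an antiphase peak that survives at the transition.

---

[1] K. Rommelse and M. den Nijs, Phys. Rev. Lett. **59**, 2578 (1987); M. den Nijs and K. Rommelse, Phys. Rev. B **40**, 4709 (1989).

[2] H. S. Youn and G. B. Hess, Phys. Rev. Lett. **64**, 918 (1990); P. B. Weichman, P. Day, and D. Goodstein, *ibid.* **74**, 418 (1995).

[3] S. Prestipino, G. Santoro, and E. Tosatti, Phys. Rev. Lett. **75**, 4468 (1995); arXiv:cond-mat/9511095.

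[4] S. Prestipino and E. Tosatti, Phys. Rev. B **59**, 3108 (1999); E. A. Jagla, S. Prestipino, and E. Tosatti, Phys. Rev. Lett. **83**, 2753 (1999).

[5] S. Prestipino and E. Tosatti, Phys. Rev. B **57**, 10157 (1998).

[6] M. den Nijs, Phys. Rev. Lett. **64**, 435 (1990); P. B. Weichman and A. Prasad, *ibid.* **76**, 2322 (1996); A. Prasad and P. B. Weichman, Phys. Rev. B **57**, 4900 (1998).

[7] G. Mazzeo, E. Carlon, and H. van Beijeren, Phys. Rev. Lett. **74**, 1391 (1995).

[8] S. A. Pirogov and Ya. G. Sinai, Theor. Math. Phys. **25**, 1185 (1975); J. Bricmont, K. Kuroda, and J. L. Lebowitz, Commun. Math. Phys. **101**, 501 (1985).

[9] D. Ruelle, Phys. Rev. Lett. **27**, 1040 (1971); R. Peled, Ann. Probab. **45**, 1351 (2017).

[10] J. van den Berg, Commun. Math. Phys. **152**, 161 (1993); L. Chayes, J. Machta, and O. Redner, J. Stat. Phys. **93**, 17 (1998); S. Sheffield, Astérisque **304** (2005); M. Aizenman, M. Harel, and R. Peled, J. Stat. Phys. **180**, 304 (2020).

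[11] A. Pisztora, Probab. Theory Relat. Fields **104**, 427 (1996); T. Bodineau and E. Presutti, Commun. Math. Phys. **189**, 287 (1997).

[12] S. Usuki, arXiv:2110.15540.

[13] R. M. F. Houtappel, Physica **16**, 425 (1950); R. B. Potts, Phys. Rev. **88**, 352 (1952); J. Stephenson, J. Math. Phys. **5**, 1009 (1964); R. J. Baxter, *Exactly Solved Models in Statistical Mechanics* (Academic, London, 1982), Chap. 11.

[14] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986); S. Friedli and Y. Velenik, *Statistical Mechanics of Lattice Systems* (Cambridge University Press, 2017), Chap. 5.

[15] R. B. Griffiths, C. A. Hurst, and S. Sherman, J. Math. Phys. **11**, 790 (1970).

[16] G. Grimmett, *The Random-Cluster Model* (Springer, Berlin, 2006).
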